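\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[plainpages=false]{hyperref}
\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{rem}[prop]{Remark}
\newtheorem{defi}[prop]{Definition}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Rm}{\operatorname{Rm}}
\newcommand{\Km}{\operatorname{Km}}
\newcommand{\Vol}{\operatorname{Vol}}

\begin{document}

\title[A pinching estimate for $4d$ steady Ricci solitons]{A maximum principle proof of the Zhao--Zhu alternative for $4d$ steady gradient Ricci solitons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(M,g)$ be a $4d$ $\kappa$-noncollapsed steady gradient Ricci soliton with $\Km\ge0$ and $\Ric>0$ outside a compact set. Zhao and Zhu showed that the $3d$ factors of its blow-down limits are either all round or all noncompact. We derive this alternative from the maximum principle for the function $|\Ric|^2/R^2$. No classification of ancient solutions, reduced distance or tangent flow is used. Noncollapsing is needed only to produce the limits, and we include a direct proof of their existence.
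\end{abstract}

\maketitle
\setcounter{section}{-1}

\section{Introduction}

Steady gradient Ricci solitons model type II singularities of the Ricci flow, and their classification usually begins with the geometry at infinity. Brendle's uniqueness theorems for the Bryant soliton \cite{Bre1,Bre2}, for example, start from the convergence of the rescaled soliton to a round cylinder along \emph{every} divergent sequence of points. One would like to know how much of this is forced by the limit along \emph{one} sequence.

Let $(M^4,g,f)$ be a complete, connected, noncompact steady gradient Ricci soliton, $\Ric=\nabla^2f$. Write $\Km$ for the sectional curvature. We assume throughout that
\begin{equation}\label{cond}
\Km\ge0\quad\text{and}\quad\Ric>0\quad\text{on }M\setminus K,
\end{equation}
where $K$ is compact; we may take $K\ne\emptyset$. Let $\phi_t$ be the flow of $-\nabla f$. Then $g(t)=\phi_t^*g$ is a Ricci flow, and we rescale it at $p\in M$ by
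\[
g_p(t)=R(p)\,g\big(R(p)^{-1}t\big).
\]

\begin{defi}
A complete $3d$ Ricci flow $(N,h(t))$, $t\le0$, is a split limit flow of $(M,g)$ if, for some $p_i\to\infty$, the flows $(M,g_{p_i}(t);p_i)$ converge to $(N\times\mathbb R,h(t)+ds^2;p_\infty)$ in the smooth Cheeger--Gromov sense.
\end{defi}

As in \cite{ZZ1}, an ancient $\kappa$-solution means a complete ancient Ricci flow with nonnegative curvature operator which is $\kappa$-noncollapsed for some $\kappa>0$. Our purpose is to give a short proof of the following theorem of Zhao and Zhu \cite[Theorem 0.2]{ZZ1}.

\begin{theo}\label{main}
Let $(M^4,g,f)$ satisfy \eqref{cond} and be $\kappa$-noncollapsed. Then every sequence $p_i\to\infty$ has a subsequence which yields a split limit flow. Either all split limit flows are shrinking round quotients of $S^3$, or all of them are noncompact ancient $\kappa$-solutions.
\end{theo}

The Bryant soliton belongs to the first case, and Lai's examples \cite{Lai} to the second.

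The proof in \cite{ZZ1} follows the diameter of the limits along an integral curve of $\nabla f$. It relies on the classification of compact $3d$ $\kappa$-solutions by Brendle--Daskalopoulos--Sesum \cite{BDS}. Later Zhao and Zhu \cite{ZZ2,ZZ3} treated all dimensions, for $\Rm\ge0$ outside $K$, and replaced the classification by a construction of shrinking solitons from Perelman's $\mathcal L$-geodesics. When \eqref{cond} holds on all of $M$, Chan--Ma--Zhang \cite{CMZ} determined the limits independently, by means of the tangent flow at infinity \cite{BCDMZ}. For $\Km\ge0$ on all of $M$, a recent preprint of Deng \cite{Deng} classifies the noncollapsed solitons themselves.

We work directly on $M$ and prove the following statement, in which noncollapsing is not assumed.

\begin{theo}\label{round}
Let $(M^4,g,f)$ satisfy \eqref{cond}. If one split limit flow is compact, then every split limit flow is a shrinking round quotient of $S^3$.
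\end{theo}

The function $u=|\Ric|^2/R^2$ equals $\frac13$ on $S^3\times\mathbb R$ and $\frac12$ on $S^2\times\mathbb R^2$. One compact limit gives an exhaustion of $M$ by compact domains, on whose boundaries $u$ is uniformly less than $\frac12$. Near infinity, $u$ is a strict subsolution of an elliptic equation as long as its value stays in a compact subinterval of $(\frac13,\frac12)$. Comparison with an explicit barrier then gives $u\le\frac13$ on every limit, so the $3d$ factor is Einstein.

The function $u$, its reaction term in dimension three, and the gain of a small power of $R$ all come from Hamilton \cite[Section 10]{H82}. Brendle--Huisken--Sinestrari \cite{BHS} used such estimates to show that pinched ancient solutions are round. For solitons, pinching along the level sets of $f$ was studied by Deng--Zhu \cite{DZ2}, who take it as a hypothesis, and by Munteanu--Wang \cite{MW3}, who propagate it from one round cylindrical limit of a shrinking soliton. Absorbing four-dimensional error terms into a gradient term is in the spirit of \cite{MW2}. What we add are Lemma \ref{sub}, which needs no derivative estimates, and the barrier in Proposition \ref{pinch}, which needs no closeness to a round cylinder.

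Section 1 collects the soliton identities and proves that split limit flows exist. Section 2 constructs the exhaustion, and Section 3 contains the pinching estimate. Both theorems are proved in Section 4. The proof of Theorem \ref{round} does not use Subsection \ref{existence}.

\section{Split limit flows}

\subsection{Basic identities}
Put $\Delta_f=\Delta+\nabla_{\nabla f}$. We use the standard identities
\begin{equation}\label{ident}
\nabla R=-2\Ric(\nabla f),\quad \Delta_fR=-2|\Ric|^2,\quad \Delta_fR_{ij}=-2R_{ikjl}R_{kl}.
\end{equation}
Since $R>0$ outside $K$, the minimum principle gives $R>0$ on $M$. The function $R+|\nabla f|^2$ is constant, and we scale $g$ so that
\begin{equation}\label{norm}
\Delta_ff=R+|\nabla f|^2=1 .
\end{equation}
Set
\[
R_K=\min_KR>0,\qquad b=\max_K|\nabla f|<1 .
\]
Outside $K$ we have $\frac{d}{dt}R(\phi_t(x))=2\Ric(\nabla f,\nabla f)\ge0$. Hence
\begin{equation}\label{mono}
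R(x)<R_K\ \Longrightarrow\ R(\phi_t(x))\le R(x)\ \text{ and }\ \phi_t(x)\notin K\ \text{ for all }t\le0 .
\end{equation}

We also use Hamilton's strong maximum principle \cite[Sections 8, 9]{H86} for the Ricci tensor, whose reaction term is nonnegative when $\Km\ge0$:
\begin{itemize}
\item[(H)] Consider a complete Ricci flow with $\Km\ge0$ for $t\le0$. If $\Ric$ has a null vector at some point at time $0$, then the universal cover at time $0$ splits off a line. If the manifold splits off a line at time $0$, then so does the whole flow.
\end{itemize}

\subsection{Existence of the limits}\label{existence}
Recall that $g$ is $\kappa$-noncollapsed if $\Vol B(x,r)\ge\kappa r^4$ whenever $|\Rm|\le r^{-2}$ on $B(x,r)$. The next result is \cite[Proposition 1.2]{ZZ1} for $n=4$. We prove it along the lines of Perelman \cite[11.6, 11.7]{P}. Besides Hamilton's compactness theorem (see \cite[Chapter 5]{MT}), we quote \cite[11.4]{P} (see also \cite[Proposition 41.13]{KL}):
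\begin{itemize}
\item[(P)] A nonflat ancient $\kappa$-solution with bounded curvature has asymptotic volume ratio zero.
\end{itemize}

\begin{prop}\label{split}
Under the assumptions of Theorem \ref{main}, every sequence $p_i\to\infty$ has a subsequence which yields a split limit flow, and this flow is an ancient $\kappa$-solution.
\end{prop}

\begin{proof}
Let $\rho=d(\cdot,K)$. By \eqref{cond} and $R>0$, we have $|\Rm|\le CR$ on $M$.

\smallskip
\emph{Step 1. Suppose that $r_i\ge1$, that $\rho(x_i)/r_i\to\infty$, and that $r_i^2R$ is uniformly bounded on $B(x_i,Dr_i)$ for each $D$. Then $(M,r_i^{-2}g(r_i^2t);x_i)$ subconverges to an ancient $\kappa$-solution, possibly flat, which splits off a line.}

By \eqref{mono} and $R\le1$, we have $R(\phi_t(x))\le R(x)/R_K$ for all $x$ and all $t\le0$. Together with noncollapsing, this gives a noncollapsed ancient limit. We may assume that $r_i$ either tends to infinity or is bounded. On bounded rescaled regions of space-time, the backward orbits of $\phi_t$ miss $K$ for large $i$. This follows from \eqref{mono} in the first case and from $|\nabla f|\le1$ in the second. So the limit has $\Km\ge0$ and $\partial_tR\ge0$, and all its time slices are complete. It suffices to find a line at time $0$. Indeed, the flow then splits by the Cheeger--Gromoll theorem and (H), and $\Km\ge0$ implies $\Rm\ge0$ on the $3d$ factor.

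By Hessian comparison, $\rho(\sigma(s))^2-s^2$ is concave along every unit speed geodesic $\sigma$ in $M\setminus K$. Put $\rho_i=\rho(x_i)$, and let $\gamma_i:[0,\rho_i]\to M$ be a shortest geodesic from $K$ to $x_i$. A subsequence converges to a ray $\gamma$ with $\rho(\gamma(s))=s$. Let $\ell_i(s)=d(\gamma_i(s),\gamma(s))$. While $\ell_i(s)<2s$, a minimal geodesic between these two points misses $K$, so concavity and the first variation formula give $\ell_i'\le\ell_i/s$ almost everywhere. Thus $\ell_i(\rho_i)\le\rho_i\ell_i(1)=o(\rho_i)$.

A minimal geodesic $\sigma_i$ from $x_i$ to $\gamma(2\rho_i)$ therefore has length $l_i=(1+o(1))\rho_i$ and misses $K$. By concavity,
\[
\rho(\sigma_i(s))^2\ge\rho_i^2+s^2+\frac{3\rho_i^2-l_i^2}{l_i}\,s\ge\big(\rho_i+(1-o(1))s\big)^2 .
\]
Hence $d(\gamma_i(\rho_i-s),\sigma_i(s))\ge(2-o(1))s$, uniformly for $0\le s\le\rho_i$. So the curves $\gamma_i\cup\sigma_i$ subconverge to a line.

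\smallskip
\emph{Step 2. If $r\le\rho(x)/4$ and $\Vol B(x,r)\ge\omega r^4$ with $\omega>0$, then $R(x)\le C(\omega)r^{-2}$.}

Otherwise there are such balls $B(x_i,r_i)$ with $r_i^2R(x_i)\to\infty$. Let $y_i$ maximize $R(y)(r_i-d(y,x_i))^2$ on $\overline{B}(x_i,r_i)$, and put $s_i=\frac12(r_i-d(y_i,x_i))$. Then $R\le4R(y_i)$ on $B(y_i,s_i)$, and $s_i^2R(y_i)\to\infty$. Step 1, applied at $y_i$ with scale $R(y_i)^{-1/2}$, gives a nonflat ancient $\kappa$-solution with bounded curvature. The ball $B(y_i,2r_i)$ contains $B(x_i,r_i)$ and misses $K$. By Bishop--Gromov, $\Vol B(y_i,s)\ge\omega s^4/16$ for $s\le2r_i$. In the limit this contradicts (P).

\smallskip
\emph{Step 3. $\Vol B(x,\rho(x)/4)=o(\rho(x)^4)$ as $x\to\infty$.}

Along a shortest geodesic $\gamma$ from $K$, the quantity $\langle\nabla f,\gamma'\rangle$ increases, so it is at least $-b$. Hence $\rho(\phi_t(x))\le\rho(x)+bt$ for $t\ge0$. As $f$ is $1$-Lipschitz, \eqref{norm} gives
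\begin{equation}\label{orbit}
t-\int_0^tR(\phi_s(x))\,ds=f(x)-f(\phi_t(x))\le2\rho(x)+bt+\operatorname{diam}K .
\end{equation}

Suppose that $\rho_i=\rho(x_i)\to\infty$ and that $B_i=B(x_i,\rho_i/4)$ has volume at least $\omega\rho_i^4$ for some $\omega>0$. Fix $\epsilon\in(0,\frac14)$ and put $T_i=3\rho_i/(1-b)$. For $x\in B_i$, let $\tau(x)$ be the largest time in $[0,T_i]$ up to which $\rho(\phi_t(x))\ge\epsilon\rho_i$.

For $t\in[0,\tau(x)]$, the point $\phi_t(x)$ is joined to $x_i$ by a path of length at most $T_i+\rho_i$ in $\{\rho\ge\epsilon\rho_i\}$. Apply Bishop--Gromov to a chain of balls of radius $\epsilon\rho_i/4$ along this path, and then Step 2. This gives $R(\phi_t(x))\le C_\epsilon\rho_i^{-2}$, with $C_\epsilon$ independent of $i$, $x$ and $t$. Thus $\int_0^{\tau(x)}R(\phi_s(x))\,ds\le1$ for large $i$. Since $\rho(x)\le\frac54\rho_i$, \eqref{orbit} forces $\tau(x)<T_i$.

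So each orbit from $B_i$ reaches $\{\rho=\epsilon\rho_i\}$ at time $\tau(x)$, and before that it spends time at least $\epsilon\rho_i$ in $\{\rho\le2\epsilon\rho_i\}$. Up to time $\tau(x)$, the Jacobian $\exp(-\int_0^tR)$ of $\phi_t$ at $x$ is at least $e^{-1}$. By Fubini's theorem,
\[
\epsilon\rho_i\Vol B_i\le e\,T_i\Vol\{\rho\le2\epsilon\rho_i\}\le C\epsilon^4\rho_i^5 .
\]
The last inequality is volume comparison, using $\Ric\ge0$ outside $K$, and $C$ does not depend on $\epsilon$. Hence $\omega\le C\epsilon^3$, which is false for small $\epsilon$.

\smallskip
\emph{Step 4.} Let $r_i\ge1$ be the largest number such that $R\le r_i^{-2}$ on $B(p_i,r_i)$. By noncollapsing, $\Vol B(p_i,r)\ge\kappa'r^4$ for $r\le r_i$, with a fixed $\kappa'>0$. So $\rho(p_i)/r_i\to\infty$ by Step 3. For $x\in B(p_i,Dr_i)$ and large $i$, Step 2 applied to $B(x,(D+1)r_i)$ gives $r_i^2R(x)\le C(D)$. Now Step 1 yields a limit which splits off a line.

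By the choice of $r_i$, the scalar curvature of this limit equals $1$ somewhere at time $0$. By the strong maximum principle it is positive at the base point. Thus $r_i^2R(p_i)$ has a positive limit, and we may replace the scale $r_i$ by $R(p_i)^{-1/2}$.
\end{proof}

\begin{rem}
Bounded curvature is often included in the definition of a $\kappa$-solution. It holds for every complete noncollapsed $3d$ ancient flow with $\Km\ge0$ and $\partial_tR\ge0$, by the last step in the proof of \cite[11.7]{P} (see \cite[Section 46]{KL}). So Theorem \ref{main} holds with either definition.
\end{rem}

\section{The case of a compact limit}

In this section and the next, we assume that a sequence $p_i\to\infty$ yields a split limit flow $(N,h(t))$ with $N$ compact. We do not assume noncollapsing, and we pass to subsequences freely.

\subsection{Convergence of the potential}
This subsection follows \cite{DZ1}, \cite[Section 2]{ZZ1} and \cite[Section 4]{CMZ}. Put $r_i=R(p_i)^{-1/2}\ge1$, $g_i=r_i^{-2}g$ and $f_i=(f-f(p_i))/r_i$. Then
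\begin{equation}\label{fi}
f_i(p_i)=0,\qquad|\nabla f_i|^2_{g_i}=1-r_i^{-2}R_{g_i},\qquad\nabla^2f_i=r_i^{-1}\Ric_{g_i}.
\end{equation}
Hence $f_i$ subconverges smoothly to a function $f_\infty$ on $N\times\mathbb R$ with $\nabla^2f_\infty=\alpha\Ric$, where $\alpha=\lim r_i^{-1}$. Taking the trace along $N\times\{0\}$ and integrating, we get $\alpha\int_NR=0$. Since $R\ge0$ and $R(p_\infty)=1$, it follows that $\alpha=0$.

Thus $R(p_i)\to0$, and $\nabla f_\infty$ is a parallel unit vector field. As $N$ is compact, we may choose the coordinate $s$ so that $f_\infty=s$. By the implicit function theorem, there are closed hypersurfaces
\[
\Sigma_i\subset\{f=f(p_i)\},
\]
diffeomorphic to $N$, which converge to $N\times\{0\}$ after rescaling. In particular, $\epsilon_i:=\max_{\Sigma_i}R\to0$.

\subsection{Geometry of the level sets}

\begin{lem}\label{exhaust}
For large $i$, $\Sigma_i$ bounds a compact domain $\Omega_i$, and each compact subset of $M$ lies in all but finitely many $\Omega_i$. Moreover, $f$ is bounded below and $R(x)\to0$ as $x\to\infty$.
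\end{lem}

\begin{proof}
Let $\epsilon_i<R_K$. By \eqref{norm} and \eqref{mono}, for $x\in\Sigma_i$ and $t\le0$,
\begin{equation}\label{end}
R(\phi_t(x))\le\epsilon_i,\qquad f(\phi_t(x))\ge f(p_i)+(1-\epsilon_i)|t| .
\end{equation}
So $(x,t)\mapsto\phi_t(x)$ is a proper embedding of $\Sigma_i\times(-\infty,0]$. Its image $U_i$ is a closed noncompact domain with boundary $\Sigma_i$. Let $\Omega_i=M\setminus\operatorname{int}U_i$. Once $\Omega_i$ is known to be compact, all the other assertions follow from \eqref{end} and $R>0$.

Compactness is a consequence of the connectedness at infinity of steady solitons \cite{MW1}, but here is a direct argument. Suppose that infinitely many $\Omega_i$ are noncompact. Then $\Sigma_i$ separates two unbounded sets, so there is a line $\gamma_i$ in $M$ with $\gamma_i(0)\in\Sigma_i$. After rescaling, these subconverge to a line in $N\times\mathbb R$, which must be of the form $\{y\}\times\mathbb R$. Hence, for some large $i$ and a suitable orientation, $\varphi=f\circ\gamma_i$ satisfies $\varphi'(0)>b$.

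Wherever $\varphi'>b$, the line is outside $K$, and so $\varphi''=\Ric(\gamma_i',\gamma_i')>0$. It follows that $\varphi'(s)\le\varphi'(0)<\varphi'(+\infty)$ for all $s\le0$. Also $|\varphi'|\le1$, and $\varphi''>0$ for large $|s|$. Thus $\varphi''$ is integrable and $\int_{\mathbb R}\varphi''>0$. On the other hand, the second variation formula gives
\[
\int_{-l}^{l}\Big(1-\frac{|s|}{l}\Big)^2\Ric(\gamma_i',\gamma_i')\,ds\le\frac6l .
\]
Letting $l\to\infty$, we reach a contradiction.
\end{proof}

\begin{lem}\label{boundary}
There are constants $\theta_0\in(\frac13,\frac12)$ and $\Lambda\ge1$ such that, for large $i$,
\[
|\Ric|^2\le\theta_0R^2\quad\text{and}\quad R\le\Lambda\min_{\Omega_i}R\qquad\text{on }\Sigma_i .
\]
\end{lem}

\begin{proof}
For large $i$, $\Sigma_i$ lies outside $K$, so its second fundamental form $\Ric/|\nabla f|$ is positive definite. By the Gauss equation, $\Sigma_i$ has positive sectional curvature (compare \cite[Lemma 2.1]{CMZ}). By Myers' theorem, the universal cover of $N$ is compact. Since $R(p_i)\to0$, \eqref{mono} shows that $h(t)$ has $\Km\ge0$ for all $t\le0$. Hence $\Ric_{h(0)}>0$ by (H).

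The three eigenvalues $\mu_j$ of $\Ric/R$ on $(N,h(0))$ therefore lie in $(0,\frac12]$ and have sum $1$. They cannot all equal $\frac12$, so $\sum\mu_j^2<\frac12$. As $N$ is compact, the convergence gives the first inequality, as well as $\max_{\Sigma_i}R\le\Lambda\min_{\Sigma_i}R$. Finally, $\min_{\Sigma_i}R=\min_{\Omega_i}R$ because $\Delta_fR\le0$.
\end{proof}

\section{A pinching estimate in dimension four}

Set
\[
E=\frac{\Ric}{R},\qquad u=|E|^2,\qquad v=\frac{e^{-f/2}}{R},\qquad L=\Delta_f+2\nabla_{\nabla\log R}.
\]
By \eqref{ident}, every function or tensor $T$ satisfies
\begin{equation}\label{quot}
L(T/R)=R^{-1}\Delta_fT+2uT .
\end{equation}

At a point of $M\setminus K$, choose an orthonormal eigenbasis $e_1,\dots,e_4$ of $E$, with eigenvalues $\mu_j$. Put $k_{ij}=\Km(e_i,e_j)/R$ for $i\ne j$. Then
\begin{equation}\label{simplex}
k_{ij}\ge0,\qquad\sum_{i<j}k_{ij}=\frac12,\qquad\mu_j=\sum_{i\ne j}k_{ij}.
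\end{equation}
In particular $0\le\mu_j\le\frac12$, $\sum\mu_j=1$, and $u=\sum\mu_j^2\le\frac12$. Taking $T=\Ric$ in \eqref{quot} and using $Lu=2|\nabla E|^2+2\langle E,LE\rangle$, we obtain Hamilton's identity in the form
\begin{equation}\label{Lu}
Lu=2|\nabla E|^2+4RQ,\qquad Q=u^2-2\sum_{i<j}k_{ij}\mu_i\mu_j .
\end{equation}
By \eqref{simplex}, $Q\ge-\frac14$.

Next we take $T=1$ and $T=e^{-f/2}$ in \eqref{quot}. The first choice gives $L(1/R)=2u\le1$. For the second, \eqref{norm} gives $\Delta_fe^{-f/2}=(\frac14|\nabla f|^2-\frac12)e^{-f/2}\le-\frac14e^{-f/2}$. Using also the concavity of $y\mapsto y^\delta$ for $0<\delta<1$, we have on $M\setminus K$
\begin{equation}\label{three}
Lu\ge-R,\qquad LR^{-\delta}\le\delta R^{1-\delta},\qquad Lv\le\Big(R-\frac14\Big)v .
\end{equation}

In dimension four $Q$ can be negative. The next lemma shows that the gradient term makes up for this.

\begin{lem}\label{sub}
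Given $\frac13<a<a'<\frac12$, there is $c\in(0,\frac18]$ such that $Lu\ge cR$ at every point of $M\setminus K$ where $a\le u\le a'$ and $R\le c$.
\end{lem}

\begin{proof}
Let $\beta=\min_j\mu_j(1-2\mu_j)\ge0$. The contracted Bianchi identity and \eqref{ident} give
\[
\operatorname{div}E=\big(\tfrac12I-E\big)\nabla\log R=-(I-2E)E\,\nabla f .
\]
Since $|\operatorname{div}E|^2\le4|\nabla E|^2$, it follows from \eqref{Lu} that
\begin{equation}\label{beta}
Lu\ge\tfrac12(1-R)\beta^2+4RQ .
\end{equation}

Regard $u$, $\beta$ and $Q$ as continuous functions of $(k_{ij})$ on the compact simplex \eqref{simplex}. We claim that $Q>0$ whenever $\beta=0$ and $\frac13<u<\frac12$. If $\beta=0$, we may assume that $\mu_4=\frac12$ or $\mu_4=0$.

Case 1: $\mu_4=\frac12$. Then $k_{12}=k_{13}=k_{23}=0$, and $k_{j4}=\mu_j$ for $j\le3$. So
\[
Q=u^2-\big(u-\tfrac14\big)=\big(u-\tfrac12\big)^2>0 .
\]

Case 2: $\mu_4=0$. Then $k_{j4}=0$, and $k_{12}=\frac12-\mu_3$, and so on. Let $x\ge y\ge z\ge0$ be the other three eigenvalues. Using $x+y+z=1$, we get Hamilton's polynomial \cite[Section 10]{H82}:
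\begin{align*}
Q&=(x^2+y^2+z^2)^2-(xy+yz+zx)+6xyz\\
&=(x-y)^2\big(x^2+(x+y)(y-z)\big)+z^2(x-z)(y-z).
\end{align*}
This is positive unless $x=y=z$, or $x=y$ and $z=0$. In these two cases $u=\frac13$ and $u=\frac12$, respectively. The claim follows.

By compactness, there is $\eta\in(0,1]$ such that $\max\{\beta,Q\}\ge\eta$ whenever $a\le u\le a'$. Let $c=\eta^2/8$ and $R\le c$. If $Q\ge\eta$, then \eqref{beta} gives $Lu\ge4\eta R$. If $\beta\ge\eta$, it gives $Lu\ge\eta^2/4-R\ge R$.
\end{proof}

\begin{prop}\label{pinch}
Suppose that $(M,g)$ has a compact split limit flow. Then for every $a>\frac13$ there is a constant $C$ such that
\begin{equation}\label{est}
|\Ric|^2\le aR^2+CRe^{-f/2}\qquad\text{on }M .
\end{equation}
\end{prop}

\begin{proof}
Let $\theta_0$ and $\Lambda$ be as in Lemma \ref{boundary}. We may assume $a<\theta_0$. Fix $\theta$ and $a'$ with $\theta_0<\theta<a'<\frac12$, and take $c$ from Lemma \ref{sub}. Choose $\delta\in(0,c)$ so small that $a+(\theta-a)\Lambda^{-\delta}\ge\theta_0$. For large $i$, set
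\[
m_i=\min_{\Omega_i}R,\qquad w_i=a+(\theta-a)\Big(\frac{m_i}{R}\Big)^{\delta}.
\]
By Lemma \ref{boundary} and \eqref{three},
\[
a<w_i\le\theta\ \text{ on }\Omega_i,\qquad u\le w_i\ \text{ on }\Sigma_i,\qquad Lw_i\le\delta R\ \text{ on }\Omega_i\setminus K .
\]
The set
\[
K'=K\cup\big\{R\ge\min\{c,(a'-\theta)/16\}\big\}
\]
is compact by Lemma \ref{exhaust}, and it does not depend on $i$. We claim that
\[
A_i:=\max_{\Omega_i}\frac{u-w_i}{v}\le C:=\max_{K'}\frac uv .
\]

Otherwise $A_i>0$, and the maximum is attained at an interior point $x$ of $\Omega_i$ with $x\notin K'$. The function $u-w_i-A_iv$ has a local maximum, equal to $0$, at $x$. Since $R(x)<\frac18$, \eqref{three} gives
\begin{equation}\label{touch}
Lu\le\delta R-\tfrac18A_iv=\delta R-\tfrac18(u-w_i)\qquad\text{at }x .
\end{equation}
Note that $u(x)>w_i(x)>a$. If $u(x)\le a'$, then Lemma \ref{sub} gives $Lu\ge cR>\delta R$ at $x$, contrary to \eqref{touch}. If $u(x)>a'$, then \eqref{three} and \eqref{touch} give $-R\le R-\frac18(a'-\theta)$ at $x$, contrary to $x\notin K'$. This proves the claim.

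Thus $u\le w_i+Cv$ on $\Omega_i$. As $i\to\infty$, the domains $\Omega_i$ exhaust $M$ and $m_i\to0$. Hence $u\le a+Cv$ on $M$, which is \eqref{est}.
\end{proof}

\section{Proofs of the theorems}

\begin{proof}[Proof of Theorem \ref{round}]
Let $q_i\to\infty$ yield a split limit flow $(N',h'(t))$, and now put $r_i=R(q_i)^{-1/2}$. By Lemma \ref{exhaust}, $r_i\to\infty$, and after adding a constant we may assume $f\ge0$. The identities \eqref{fi} hold with $q_i$ in place of $p_i$. They show that $(f-f(q_i))/r_i$ subconverges to a function on $N'\times\mathbb R$ with parallel unit gradient. Such a function is unbounded below, so $f(q_i)/r_i\to\infty$.

Fix $D>0$. For large $i$ we then have $f\circ\phi_t\ge f\ge r_i$ on $B(q_i,Dr_i)$ for all $t\le0$. By Proposition \ref{pinch}, the curvature of $g_{q_i}(t)$ on this set satisfies
\[
|\Ric|^2\le aR^2+Cr_i^2e^{-r_i/2}R .
\]
Let $i\to\infty$, and then $a\to\frac13$. We find $|\Ric|^2\le\frac13R^2$ on $(N',h'(t))$ for all $t\le0$. Since $\dim N'=3$, the traceless Ricci tensor vanishes, and each $h'(t)$ has constant curvature. The scalar curvature of $h'(0)$ equals $1$. Therefore $(N',h'(0))$ is a round quotient of $S^3$, and $h'(t)=(1-\frac23t)h'(0)$.
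\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{split}, split limit flows exist along a subsequence of every divergent sequence, and they are ancient $\kappa$-solutions. If none of them is compact, the second alternative holds. If one of them is compact, the first alternative holds by Theorem \ref{round}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BCDMZ} Bamler, R., Chow, B., Deng, Y., Ma, Z. and Zhang, Y., \textit{Four-dimensional steady gradient Ricci solitons with 3-cylindrical tangent flows at infinity}, Adv. Math., \textbf{401} (2022), 108285.

\bibitem{Bre1} Brendle, S., \textit{Rotational symmetry of self-similar solutions to the Ricci flow}, Invent. Math., \textbf{194} (2013), 731--764.

\bibitem{Bre2} Brendle, S., \textit{Rotational symmetry of Ricci solitons in higher dimensions}, J. Differential Geom., \textbf{97} (2014), 191--214.

\bibitem{BDS} Brendle, S., Daskalopoulos, P. and Sesum, N., \textit{Uniqueness of compact ancient solutions to three-dimensional Ricci flow}, Invent. Math., \textbf{226} (2021), 579--651.

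\bibitem{BHS} Brendle, S., Huisken, G. and Sinestrari, C., \textit{Ancient solutions to the Ricci flow with pinched curvature}, Duke Math. J., \textbf{158} (2011), 537--551.

\bibitem{CMZ} Chan, P.-Y., Ma, Z. and Zhang, Y., \textit{Dimension reduction for positively curved steady solitons}, arXiv:2310.14020.

\bibitem{Deng} Deng, Y., \textit{Classification of four-dimensional $\kappa$-noncollapsed steady gradient Ricci solitons with nonnegative sectional curvature}, arXiv:2611.39905.

\bibitem{DZ1} Deng, Y. and Zhu, X. H., \textit{Higher dimensional steady Ricci solitons with linear curvature decay}, J. Eur. Math. Soc., \textbf{22} (2020), 4097--4120.

\bibitem{DZ2} Deng, Y. and Zhu, X. H., \textit{Steady Ricci solitons with horizontally $\epsilon$-pinched Ricci curvature}, Sci. China Math., \textbf{64} (2021), 1411--1428.

\bibitem{H82} Hamilton, R. S., \textit{Three-manifolds with positive Ricci curvature}, J. Differential Geom., \textbf{17} (1982), 255--306.

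\bibitem{H86} Hamilton, R. S., \textit{Four-manifolds with positive curvature operator}, J. Differential Geom., \textbf{24} (1986), 153--179.

\bibitem{KL} Kleiner, B. and Lott, J., \textit{Notes on Perelman's papers}, Geom. Topol., \textbf{12} (2008), 2587--2855.

\bibitem{Lai} Lai, Y., \textit{A family of 3d steady gradient solitons that are flying wings}, arXiv:2010.07272.

\bibitem{MT} Morgan, J. and Tian, G., \textit{Ricci flow and the Poincar\'e conjecture}, Clay Math. Monogr., 3, Amer. Math. Soc., 2007.

\bibitem{MW1} Munteanu, O. and Wang, J., \textit{Smooth metric measure spaces with non-negative curvature}, Comm. Anal. Geom., \textbf{19} (2011), 451--486.

\bibitem{MW2} Munteanu, O. and Wang, J., \textit{Geometry of shrinking Ricci solitons}, Compos. Math., \textbf{151} (2015), 2273--2300.

\bibitem{MW3} Munteanu, O. and Wang, J., \textit{Structure at infinity for shrinking Ricci solitons}, arXiv:1606.01861.

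\bibitem{P} Perelman, G., \textit{The entropy formula for the Ricci flow and its geometric applications}, arXiv:math/0211159.

\bibitem{ZZ1} Zhao, Z. Y. and Zhu, X. H., \textit{$4d$ steady gradient Ricci solitons with nonnegative curvature away from a compact set}, arXiv:2310.12529.

\bibitem{ZZ2} Zhao, Z. Y. and Zhu, X. H., \textit{Steady gradient Ricci solitons with nonnegative curvature operator away from a compact set}, arXiv:2402.00316.

\bibitem{ZZ3} Zhao, Z. Y. and Zhu, X. H., \textit{No compact split limit Ricci flow of type II from the blow-down}, arXiv:2404.18494.

\end{thebibliography}
\end{document}
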